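\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\Bs}{\boldsymbol{\sigma}}
\newcommand{\Be}{\boldsymbol{\epsilon}}
\newcommand{\Bt}{\boldsymbol{\tau}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\BL}{\mathbf{L}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}

\title{Convexity as a substitute for thin walls: a short solution of the weak $G$-closure problem for $3d$-printed materials}
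\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milton and Camar-Eddine showed that, for an elastic material mixed with void in fixed proportions, the optimal lower bound on the compliance energy is the only restriction on the pair (average stress, average strain). They obtained the same conclusion for an elastic material mixed with a rigid phase. Their proofs rest on the thin walled multimode structures of two earlier papers. Here we prove both theorems, for equality and for strict inequality in the bounds, by one finite dimensional argument that needs none of those structures. The least error in the constitutive law that a laminate can achieve is convex along certain lines. It is also bounded, and therefore constant, along enough of these lines to depend only on the product of stress and strain. The optimal pentamodes and unimodes are recovered as limits of laminates of finite rank.
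\end{abstract}

\section{Introduction}

Suppose an isotropic elastic material, with elasticity tensor $\C_1$ and positive Lam\'e moduli, fills a fraction $f$ of space in some periodic pattern, the remainder being void. Here $0<f<1$. As the pattern varies, which average stresses $\Bs^0$ can accompany which average strains $\Be^0$? In the terminology of Cherkaev \cite{Ch} this is the weak $G$-closure problem. The optimal energy bound of Gibiansky and Cherkaev \cite{GC} and Allaire \cite{A94} gives the necessary condition
\begin{equation}\label{void}
W_f(\Bs^0)\le \Bs^0:\Be^0 ,
\end{equation}
where $\mathbf A:\mathbf B=\operatorname{Tr}(\mathbf{AB})$. If the second phase is rigid, the optimal bound of Allaire and Kohn \cite{AK} gives instead
\begin{equation}\label{rigid}
\widetilde W_f(\Be^0)\le \Bs^0:\Be^0 .
\end{equation}
Milton and Camar-Eddine \cite{MC} proved that every pair satisfying \eqref{void}, or \eqref{rigid}, can be approached by composites of the corresponding phases. The planar problem with void had been settled by Milton, Serkov, and Movchan \cite{MSM}.

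The proof in \cite{MC} starts from theorems of Milton, Briane, and Harutyunyan \cite{MBH,MHB} on sums of six energies. To obtain those theorems one designs multimode materials, places them in intersecting families of thin walls, estimates the energy in the walls and their junctions, and solves an algebraic problem about matrix pencils. A limiting analysis of block matrices then yields the pairs for which the bound is an equality, and a further construction treats the other pairs. More recently Bogdan \cite{B} has announced a characterization of the whole set of effective tensors for a solid with void or rigid inclusions. We use nothing from that preprint, and have not compared its argument with ours.

Our purpose is to give a short proof of the two theorems of \cite{MC}. It uses only the lamination formula and the optimality of the bounds \eqref{void} and \eqref{rigid} as energy bounds, which is also the starting point of \cite{MC}. In the case of void it runs as follows. Fix $\Bs^0$, and let $H(\Be^0)$ be the least error, measured in energy, with which a laminate can satisfy $\Bs^0=\C^*\Be^0$. Since laminates can be laminated, $H$ is convex along each symmetrized rank one direction. If such a direction is orthogonal to $\Bs^0$, and is not itself of rank one, a single rank two laminate shows that $H$ is bounded along it. A bounded convex function on a line is constant. So $H$ depends only on $\Bs^0:\Be^0$, and it remains to find the zeros of a convex function of one variable. For a rigid phase the only change is that the rank two laminate is replaced by one of rank four.

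The ingredients have a history. The idea of adding to an energy minimizing laminate easy modes that leave the applied stress supported is that of \cite{MBH,MC}, and our convexity argument takes the place of their walls. Measuring the error in a constitutive law by an energy is familiar from Ladev\`eze and Leguillon \cite{LL}. Francfort and Milton \cite{FM94} used sums of energies and complementary energies to study sets that are stable under lamination. Convexity along compatible jumps is a standard property of relaxed energies \cite{KS}. Laminates with prescribed easy modes go back to Milton \cite{M92} and Milton and Cherkaev \cite{MCh}, and the one in Section 4 is in the spirit of the herringbone laminates of \cite{M92}.

The proof occupies Sections 2--4. Section 5 is a supplement, which checks that the second phase may be taken to be exactly void, or exactly rigid, in an ordinary periodic geometry. The theorems are collected in Section 6. Everything is within linear elasticity.

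\section{Laminates and the known energy bounds}

Write $\ba\odot\bb=(\ba\otimes\bb+\bb\otimes\ba)/2$. To treat the two problems together we write the constitutive law as $\J=\BL\E$, where $\E$ and $\J$ are symmetric $3\times3$ matrices, with the following meanings.
\begin{center}
\begin{tabular}{l|ccccc}
phase 2 & $\BL$ & $\E$ & $\J$ & $\V_\bn$ & $W$\\ \hline
void & elasticity tensor & strain & stress & $\{\ba\odot\bn:\ \ba\in\R^3\}$ & $W_f$\\
rigid & compliance tensor & stress & strain & $\{\Bt=\Bt^T:\ \Bt\bn=0\}$ & $\widetilde W_f$
\end{tabular}
\end{center}
In both cases phase 1 has a positive definite tensor $\BL_1$, phase 2 has the tensor $\BL_2=0$, and $\V_\bn$ is the space of jumps that $\E$ may have across an interface with normal $\bn\ne0$. Every matrix $\ba\odot\bb$ lies in some $\V_\bn$: take $\bn=\bb$ in the first case, and $\bn$ perpendicular to $\ba$ and $\bb$ in the second.

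For a positive semidefinite tensor $\BL$ put
\begin{equation}\label{dual}
\BL[\E]=\E:\BL\E,\qquad \BL^{-1}[\J]=\sup_{\E}\,\bigl(2\J:\E-\BL[\E]\bigr).
\end{equation}
The second quantity is finite exactly when $\J$ is orthogonal to $\ker\BL$. In that case $\J=\BL\E$ for some $\E$, and $\BL^{-1}[\J]=\J:\E$.

Layering materials $\BL'$ and $\BL''$ in proportions $\theta$ and $1-\theta$, $0<\theta<1$, with normal $\bn$ produces the tensor $\BL$ given by the classical formula \cite{FM86,A02}
\begin{equation}\label{lam}
\begin{split}
\BL[\E]=\min\bigl\{\theta\BL'[\E']+(1-\theta)\BL''[\E'']:\ &\theta\E'+(1-\theta)\E''=\E,\\
&\E'-\E''\in\V_\bn\bigr\}.
\end{split}
\end{equation}
The minimum is attained, being that of a nonnegative quadratic function on an affine space. Let $\CL_f$ be the set of tensors obtained from the two phases by finitely many such steps, with phase 1 in overall proportion $f$. A laminate of two members of $\CL_f$ is again in $\CL_f$. Taking $\E'=\E''$ at each step shows that $\BL\le f\BL_1$ for $\BL\in\CL_f$. Inserting \eqref{lam} in \eqref{dual} gives
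\begin{equation}\label{reuss}
\BL^{-1}[\J]\le\theta(\BL')^{-1}[\J]+(1-\theta)(\BL'')^{-1}[\J].
\end{equation}
One also reads off from \eqref{lam} that
\begin{equation}\label{ker}
\ker\BL=\{\theta\E'+(1-\theta)\E'':\ \E'\in\ker\BL',\ \E''\in\ker\BL'',\ \E'-\E''\in\V_\bn\}.
\end{equation}
In particular, layering $\BL'$ with phase 1 gives the kernel $\ker\BL'\cap\V_\bn$. Start from phase 2 and layer it successively with phase 1, using normals $\bn_1,\dots,\bn_r$ and $\theta=(1-f)^{1/r}$ each time. The resulting sequential laminate of rank $r$ belongs to $\CL_f$ and has
\begin{equation}\label{seq}
\ker\BL=\V_{\bn_1}\cap\dots\cap\V_{\bn_r}.
\end{equation}
For three orthogonal normals this intersection is zero, so $\CL_f$ contains a positive definite tensor.

We take the following result as known. It is the optimality of the energy bounds, to which the theorems of \cite{MC} refer in their statements.

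\begin{theorem}[Gibiansky and Cherkaev \cite{GC}, Allaire \cite{A94}, Allaire and Kohn \cite{AK}]\label{known}
In each of the two cases there is an explicit continuous function $W$ such that every composite with volume fraction $f$ of phase 1 satisfies $\BL^{-1}[\J]\ge W(\J)$. For each $\J$, equality holds for some sequential laminate $\BL\in\CL_f$.\footnote{The bounds are often stated for $\BL_2>0$, with $\BL_2\to0$ taken afterwards. This limit commutes with minimization over the optimal laminates: their rank is bounded, so their parameters range over a compact set, on which $\BL^{-1}[\J]$ is continuous for $\BL_2>0$ and increases as $\BL_2$ decreases. We never use the formulas for $W$, which are recalled in \cite{MC}. In the arXiv version of that paper the factor $f/(2\mu)$ in the formula for $W_f$ should be read as $(1-f)/(2\mu f)$.}
\end{theorem}

\section{Establishing that the energy bound is the only constraint}

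The geometric input to the proof is the following property.
\begin{quote}
(P) If $\ba$ and $\bb$ are linearly independent, some $\BL\in\CL_f$ has $\ker\BL=\R\,\ba\odot\bb$.
\end{quote}
When phase 2 is void, (P) is \eqref{seq} with the two normals $\ba$ and $\bb$. Indeed, a quadratic form divisible by two independent linear forms is a multiple of their product, so $\V_\ba\cap\V_\bb=\R\,\ba\odot\bb$. The rigid case of (P) is proved in Section 4. The rest of this section applies word for word to both cases.

Fix $\J$ and define
\begin{equation}\label{H}
\Delta_\BL(\E)=\BL[\E]+\BL^{-1}[\J]-2\J:\E,\qquad H(\E)=\inf_{\BL\in\CL_f}\Delta_\BL(\E).
\end{equation}
Shifting the variable in the supremum \eqref{dual} by $\E$, and then using $\BL\le\BL_1$, we find
\begin{equation}\label{err}
\Delta_\BL(\E)=\BL^{-1}[\J-\BL\E]\ge|\J-\BL\E|^2/\|\BL_1\|.
\end{equation}
Thus $H\ge0$, and $H$ is finite because $\CL_f$ contains a positive definite tensor. We will show that
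\begin{equation}\label{goal}
H(\E)=0\quad\text{whenever}\quad \J:\E\ge W(\J).
\end{equation}
By \eqref{err} this supplies laminates in $\CL_f$ with $\BL\E\to\J$.

\medskip\noindent\emph{First, $H$ is convex along each $\V_\bn$.}
Let $\E'-\E''\in\V_\bn$, and let $\BL$ be the laminate \eqref{lam} of any $\BL',\BL''\in\CL_f$. By \eqref{lam} and \eqref{reuss},
\begin{equation}\label{convex}
\Delta_\BL\bigl(\theta\E'+(1-\theta)\E''\bigr)\le\theta\Delta_{\BL'}(\E')+(1-\theta)\Delta_{\BL''}(\E'').
\end{equation}
Since $\BL\in\CL_f$, it suffices to take the infimum over $\BL'$ and $\BL''$.

\medskip\noindent\emph{Second, $H$ is constant along each $\M=\ba\odot\bb$ with $\ba,\bb$ independent and $\J:\M=0$.}
Take the laminate $\BL$ provided by (P). Its kernel $\R\M$ is orthogonal to $\J$, so $\Delta_\BL(\E+t\M)$ is finite and independent of $t$. Hence $t\mapsto H(\E+t\M)$ is bounded on $\R$. It is convex by the first step, and so it is constant.

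\medskip\noindent\emph{Third, these matrices $\M$ span the orthogonal complement of $\J$.}
For $\J=0$ this is clear, and then $H\equiv H(0)=0$, which proves \eqref{goal}. From now on let $\J\ne0$. Choose an open ball $B\subset\R^3$ such that $\bb'\cdot\J\bb\ne0$ for all $\bb,\bb'\in B$, and suppose a symmetric matrix $\K$ is orthogonal to all the $\M$. If $\bb\in B$, every nonzero $\ba\perp\J\bb$ is independent of $\bb$, and hence $\ba\cdot\K\bb=0$. Therefore $\K\bb=\beta(\bb)\J\bb$ for a scalar $\beta(\bb)$. The symmetry of $\K$ and $\J$ gives $[\beta(\bb)-\beta(\bb')]\,\bb'\cdot\J\bb=0$, so $\beta$ is constant on $B$. Thus $\K$ is a multiple of $\J$, as required.

\medskip\noindent\emph{Finally, we locate the zeros of $H$.}
Choose $\Z=\ba\odot\bb$ with $\J:\Z=1$, and $\bn$ with $\Z\in\V_\bn$. The three preceding steps show that
\begin{equation}\label{h}
H(\E)=h(\J:\E),\qquad\text{where } h(w)=H(w\Z)\text{ is convex and nonnegative.}
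\end{equation}
If $w=\BL^{-1}[\J]$ is finite for some $\BL\in\CL_f$, then $h(w)=0$, because a solution of $\BL\E=\J$ has $\J:\E=w$ and $\Delta_\BL(\E)=0$. By Theorem \ref{known}, $h(W(\J))=0$. This proves \eqref{goal} in the case of equality.

The zeros of $h$ form an interval, so it remains to produce arbitrarily large finite values of $\BL^{-1}[\J]$. Take $0<g<f$ and a positive definite $\BL'\in\CL_g$. Layer it with phase 1, with normal $\bn$ and $\theta=(1-f)/(1-g)$. The result $\BL$ is in $\CL_f$, and is positive definite by \eqref{ker}. The choice $\E'=\Z/\theta$, $\E''=0$ in \eqref{lam} gives $\BL[\Z]\le g\BL_1[\Z]/(1-f)$. Testing \eqref{dual} with multiples of $\Z$ then gives $\BL^{-1}[\J]\ge1/\BL[\Z]$, which tends to infinity as $g\to0$. This completes the proof of \eqref{goal}.

\medskip
The pentamodes and unimodes come from the same argument. Let $\J\ne0$ and $w\ge W(\J)$, so that $w>0$. The first three steps apply to each argument of the function
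\begin{equation}
(\E_1,\dots,\E_6)\mapsto\inf_{\BL\in\CL_f}\sum_{i=1}^6\Delta_\BL(\E_i),
\end{equation}
the other arguments being held fixed. If all the $\E_i$ lie in the hyperplane $\J:\E=w$, we may therefore replace them all by $\E_1$, and the value is $6h(w)=0$. That hyperplane contains a basis. By \eqref{err} there are laminates with $\BL\E_i\to\J$ on this basis, that is,
\begin{equation}\label{penta}
\BL\to\J\otimes\J/w .
\end{equation}

In \cite{MC} phase 2 is given the elasticity tensor $\delta\C_0$, with $\C_0$ positive definite, and $\delta\to0$ or $\delta\to\infty$. In our notation $\BL_2$ is then positive definite and tends to zero. For a fixed laminate, the tensor computed with this $\BL_2$ is no smaller than the tensor $\BL$ computed with $\BL_2=0$. It converges to $\BL$, as one sees by using the minimizers for $\BL_2=0$ as trial fields. Laminates of positive definite phases are limits of periodic composites with the same volume fraction \cite{FM86,A02}. A diagonal choice thus gives the conclusions in the form in which they are proved in \cite{MC}.

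\section{Laminates that are rigid to a single stress, in mixtures with a rigid phase}

We now prove (P) when phase 2 is rigid, so that $\ker\BL$ consists of the stresses that cause no strain. For a vector $\bp\ne0$ write $\bp^2=\bp\otimes\bp$. By \eqref{seq}, two independent normals perpendicular to $\bp$ give a laminate $\F(\bp)\in\CL_f$ with kernel $\R\,\bp^2$. It is an array of rigid rods parallel to $\bp$.

Given independent $\ba$ and $\bb$, put $\bv=(\ba+\bb)/2$ and $\br=(\ba-\bb)/2$, so that $\ba\odot\bb=\bv^2-\br^2$. Layer $\F(\bv+\br)$ with $\F(\bv+2\br)$, using the normal $\ba\times\bb$. Both kernels lie in $\V_{\ba\times\bb}$, so by \eqref{ker} the new kernel is their sum. Now layer this material with $\F(\bv)$, in equal proportions, using a normal with $\bn\cdot\br=0$ and $\bn\cdot\bv=1$. By \eqref{ker} the final kernel consists of the matrices $(\E'+\E'')/2$, where
\begin{equation}
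\E'=\alpha(\bv+\br)^2+\beta(\bv+2\br)^2,\qquad \E''=\gamma\bv^2,
\end{equation}
and
\begin{equation}
0=(\E'-\E'')\bn=(\alpha+\beta-\gamma)\bv+(\alpha+2\beta)\br .
\end{equation}
Hence $\alpha=2\gamma$ and $\beta=-\gamma$, which gives $\E'=\gamma(\bv^2-2\br^2)$ and
\begin{equation}
(\E'+\E'')/2=\gamma(\bv^2-\br^2)=\gamma\,\ba\odot\bb .
\end{equation}
All three constituents are in $\CL_f$, and so (P) holds.

\section{Periodic geometries in which phase 2 is exactly void or exactly rigid}

The passage to an ideal second phase is dealt with in \cite{MC} by a remark. For completeness we verify that each $\BL\in\CL_f$ is a limit of effective tensors of periodic geometries having $\BL_2=0$ and volume fraction exactly $f$. The method is the usual one of cutting off oscillating potentials.

Let $\chi$ be the periodic characteristic function of phase 1, and let $\langle\cdot\rangle$ denote the average over the unit cube. The effective tensor is defined by $\BL_\chi[\E]=\inf\langle\chi\BL_1[\widetilde\E]\rangle$. The infimum is over periodic square integrable fields $\widetilde\E$ with average $\E$ that are admissible, meaning compatible for strains and divergence free for stresses.

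Fix $\E$, and in this section put $\J=\BL\E$. At a minimizer in \eqref{lam}, the matrices $\J'=\BL'\E'$ and $\J''=\BL''\E''$ satisfy $\J'-\J''\perp\V_\bn$ and $\theta\J'+(1-\theta)\J''=\J$. So in either case the (stress, strain) pairs in the two layers differ by $(\Bt,\ba\odot\bn)$, with $\Bt\bn=0$ and $|\bn|=1$. For a compactly supported function $\phi$ with bounded Hessian $\BP$, the pair
\begin{equation}\label{pot}
\Bigl((\bn\cdot\BP\bn)\Bt-2\,\bn\odot(\Bt\BP\bn)+(\Bt:\BP)\,\bn\otimes\bn,\quad \ba\odot(\BP\bn)\Bigr)
\end{equation}
consists of a divergence free stress and the strain of the displacement $(\bn\cdot\nabla\phi)\ba$. It has zero average, and it equals $s(\Bt,\ba\odot\bn)$ wherever $\BP=s\,\bn\otimes\bn$.

In an open set $U$ take $\phi=\ell^2\psi(\bn\cdot\bx/\ell)\rho(\bx)$. Here $\psi$ has period one, with $\psi''=1-\theta$ on $(0,\theta)$ and $\psi''=-\theta$ on $(\theta,1)$, and $0\le\rho\le1$ is a smooth cutoff equal to one on most of $U$. For small $\ell$ we have $|\BP|\le2$. Adding \eqref{pot} to the average pair then gives the two layer values on open sets filling nearly the fractions $\theta$ and $1-\theta$ of $U$. Begin with the unit cube, and repeat inside these sets for each finer lamination. For any $\eta>0$ we obtain admissible fields $\widetilde\E,\widetilde\J$ with averages $\E,\J$, bounded independently of $\eta$. They are locally constant on disjoint open sets $U_1,U_2$, whose volumes are within $\eta$ of $f$ and $1-f$, and
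\begin{equation}
\widetilde\J=\BL_1\widetilde\E\ \text{ in }U_1,\qquad \widetilde\J=0\ \text{ in }U_2 .
\end{equation}

To correct the volume fraction, note that any constant matrix is a sum of three matrices in the spaces $\V_{\be_i}^\perp$, since the $\V_{\be_i}$ intersect in zero for the coordinate vectors $\be_i$. So in a ball in $U_1$ we can add to $\widetilde\J$ three fields from \eqref{pot}, with $\bn=\be_i$ and $\phi=\rho x_i^2/2$ in centered coordinates, that cancel it on the concentric ball of half the radius. By scaling, their bound is independent of the radius. Do this in finitely many disjoint balls of total volume $8\eta$. Then $U_2$ and the smaller balls have total volume at least $1-f$, and we place phase 2 in a part of their union of volume exactly $1-f$.

Now $\widetilde\J=0$ in phase 2, while $\widetilde\J=\BL_1\widetilde\E$ in phase 1 outside a set of volume at most $9\eta$. For any admissible $\widetilde\Z$ of the same type as $\widetilde\E$, integration by parts gives $\J:\langle\widetilde\Z\rangle=\langle\chi\widetilde\J:\widetilde\Z\rangle$. With \eqref{dual} this implies $\BL_\chi^{-1}[\J]\le\langle\chi\BL_1^{-1}[\widetilde\J]\rangle$, and hence
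\begin{equation}
\Delta_{\BL_\chi}(\E)\le\bigl\langle\chi\,\BL_1^{-1}[\widetilde\J-\BL_1\widetilde\E]\bigr\rangle=O(\eta).
\end{equation}
Since $\BL_\chi\le\BL_1$, \eqref{err} shows that $\BL_\chi\E\to\BL\E$ as $\eta\to0$. The functions $\phi$ and the balls can be chosen independently of $\E$, so $\BL_\chi\to\BL$.

\section{Conclusion}

Translating \eqref{goal} and \eqref{penta} back to stresses and strains, we arrive at the two theorems of Milton and Camar-Eddine \cite{MC}, in the following form.

\begin{theorem}
Let $0<f<1$, let phase 2 be void, and suppose $W_f(\Bs^0)\le\Bs^0:\Be^0$. Then there are periodic materials of porosity $1-f$ whose effective elasticity tensors satisfy
\begin{equation}
\C^*_k\Be^0\to\Bs^0\quad\text{as }k\to\infty .
\end{equation}
If $\Bs^0\ne0$, they can be chosen so that $\C^*_k$ tends to the pentamode tensor $\Bs^0\otimes\Bs^0/(\Bs^0:\Be^0)$. The same conclusions hold if phase 2 has the tensor $\delta\C_0$ and the limit is $\delta\to0$.
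\end{theorem}

\begin{theorem}
Let $0<f<1$, let phase 2 be rigid, and suppose $\widetilde W_f(\Be^0)\le\Bs^0:\Be^0$. Then there are periodic materials, with volume fraction $f$ of the elastic phase, whose effective compliance tensors satisfy
\begin{equation}
\mathbf S^*_k\Bs^0\to\Be^0\quad\text{as }k\to\infty .
\end{equation}
If $\Be^0\ne0$, they can be chosen so that $\mathbf S^*_k$ tends to the unimode tensor $\Be^0\otimes\Be^0/(\Bs^0:\Be^0)$. The same conclusions hold if phase 2 has the elasticity tensor $\delta\C_0$ and the limit is $\delta\to\infty$.
\end{theorem}

No other pairs can be approached by mixtures with void or with a rigid phase. Indeed, if $\J_k=\BL_k\E\to\J$, Theorem \ref{known} gives $\J_k:\E\ge W(\J_k)$, and $W$ is continuous.

We remark that the isotropy of phase 1 entered only through Theorem \ref{known}. The proof therefore applies to any positive definite $\C_1$ of fixed orientation, with the optimal bounds supplied by the sequential laminates of Avellaneda \cite{Av,AK}.

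\end{document}
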